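\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sp}{\mathbb S}
\newcommand{\can}{\mathrm{can}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local rigidity for transitive families of CMC spheres]{A short proof of local rigidity for transitive families of CMC hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junior and Miranda proved that, for $n=2,3$ and almost every $h>0$, a metric on $\Sp^n$ that is conformal and close to the round one has constant curvature if it carries a Zoll family of hyperspheres of mean curvature $h$. We give a short proof. It compares the maximum and the minimum of a reduced area functional, and it needs neither a graphical representation of the family, nor integral estimates for the non-linear remainder, nor asymptotics of Gegenbauer polynomials. The method also gives their rigidity theorem for minimal Zoll families and even conformal factors.
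\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zoll~\cite{Zol} discovered that the round metric $\can$ is not the only metric on $\Sp^2$ whose geodesics are all simple closed curves of equal length. By the work of Funk~\cite{Fun} and Guillemin~\cite{Gui}, the conformal directions in which $\can$ can be deformed through such metrics, keeping the length fixed, are exactly the odd functions. Ambrozio, Marques, and Neves~\cite{AMN25} constructed analogous deformations of $\Sp^n$, with minimal hyperspheres in place of geodesics. They also showed that, near the round $\Sp^3$, an even conformal factor admitting such a family is constant.

For nonzero curvature, Bryant raised the following problem; see~\cite{Her}.

\begin{question}
Suppose that, for some $h\neq0$, every curve of geodesic curvature $h$ on a surface closes up. Is the Gaussian curvature constant?
\end{question}

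Junior and Miranda~\cite{JM} extended the question to hypersurfaces. Following them, write $g\in\mathcal Z_h$ if $(\Sp^n,g)$ carries an \emph{$h$-Zoll family}. This is a smooth family $\{\Sigma_\sigma\}_{\sigma\in\Sp^n}$ of embedded oriented hyperspheres of constant mean curvature $h$ such that each oriented tangent hyperplane of $\Sp^n$ is tangent, with its orientation, to exactly one member, and this member has $C^3$ dependence on the hyperplane. Our purpose is to give a simpler proof of their main theorem.

\begin{thmA}[{\cite[Theorem~A]{JM}}]
Let $n\in\{2,3\}$. For Lebesgue almost every $h>0$, the metric $\can$ has a $C^\infty$ neighborhood $\mathcal V_h$ in its conformal class with the following property. Every $g\in\mathcal V_h\cap\mathcal Z_h$ with the same volume as $\can$ equals $\varphi^*\can$ for a conformal diffeomorphism $\varphi$ of $\Sp^n$.
\end{thmA}

We keep the outline of~\cite{JM}, which goes back to Kiyohara~\cite{Kiy} and to~\cite{AMN25}. A Funk--Radon transform of the conformal factor is shown to be quadratically small, the transform is inverted with a loss of derivatives, and interpolation absorbs the loss. Since the theorem is stated in the smooth topology, any finite loss is acceptable. The three technical parts of the original proof are replaced as follows.

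\begin{enumerate}
\item In \cite[\S2.3]{JM}, the whole Zoll family is identified with a family of normal graphs. We use only the two CMC spheres at which a reduced weighted area is largest and smallest. Both belong to the Zoll family, so the maximum equals the minimum.

\item In \cite[\S3.3]{JM}, the quadratic bound comes from elliptic estimates on each sphere, their derivatives in the parameter, and integral geometry. We perturb a single sphere and rotate the metric. The bound is then Taylor's formula for one real-valued function on a Hilbert space.

\item In \cite[\S3.2 and Appendix~B]{JM}, the transform is inverted by means of asymptotic estimates for the size, the slopes and the zeros of Gegenbauer polynomials, following~\cite{BGG}; see also~\cite{Rub}. We keep the Borel--Cantelli argument, but obtain its input directly from the differential equation and from the fact that a polynomial of degree at most $k$ takes each value at most $k$ times.
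\end{enumerate}

Apart from textbook analysis, the only result quoted in the proof of Theorem~A is the Hopf-type uniqueness theorem of G\'alvez and Mira~\cite{GM}. As in~\cite{JM}, it is needed only for $n=3$. The finite-dimensional reduction is a standard one, see White~\cite{Whi}, Ye~\cite{Ye} and Pacard--Xu~\cite{PX}, and we prove the part that we use. The comparison in (1) is in the spirit of the equality of the area widths of Zoll metrics~\cite{AMN24}.

The method also covers the minimal case. As in~\cite{AMN25}, write $g\in\mathcal Z'$ if $(\Sp^n,g)$ carries a smooth family of embedded minimal hyperspheres, parametrized by $\mathbb{RP}^n$, such that each unoriented tangent hyperplane is tangent to exactly one member and each member has the area of a round equator.

\begin{thmB}[{\cite[Theorem~B]{JM}}]
Let $n\geq4$. If $\rho$ is even and sufficiently close to zero in $C^\infty(\Sp^n)$, and $e^{2\rho}\can\in\mathcal Z'$, then $\rho=0$.
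\end{thmB}

Here, again as in~\cite{JM}, Allard's theorems take the place of~\cite{GM}. The sharp coercivity exponents and the inverse problem studied in~\cite{JM} are not needed for these two theorems, and we do not treat them.

\subsection*{Organization of the Paper}
Section~\ref{sec:graphs} constructs the reduced functional. In Section~\ref{sec:main} we state a linear and a non-linear estimate and deduce both theorems from them. The two estimates are proved in Sections~\ref{sec:funk} and~\ref{sec:nonlinear}.

\section{Graphical perturbations}\label{sec:graphs}

\subsection{Notation}

Fix $n\geq2$ and $r\in(0,\pi/2]$, and set $h=(n-1)\cot r$. Let $\Omega^r_\sigma$ be the round geodesic ball of radius $r$ and center $\sigma$, and let $\Sigma^r_\sigma$ be its boundary. The mean curvature of a boundary is the sum of its principal curvatures for the inward normal, so $\Sigma^r_\sigma$ has mean curvature $h$. Integrals refer to $\can$ unless another metric is indicated, and $\omega$ is the area of the unit sphere $\Sp^{n-1}$. The constants implicit in $\lesssim$ depend only on $n$ and $r$.

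If $f=\sum_{k\geq0}f_k$ is the expansion of a function on $\Sp^n$ in spherical harmonics, its Sobolev norms are
$$
\|f\|_m^2=\sum_{k\geq0}(1+k)^{2m}\|f_k\|_{L^2}^2,\qquad m\in\mathbb R.
$$
They are invariant under rotations. We fix $s=n+5$, so that $H^s(\Sp^n)\subset C^5(\Sp^n)$. Conformal metrics are parametrized by their volume density:
$$
g_w=(1+w)^{2/n}\can,\qquad dV_{g_w}=(1+w)\,dV.
$$
We call $w$ \emph{small} if it lies in a sufficiently small neighborhood of zero in $C^\infty(\Sp^n)$, depending only on $n$ and $r$.

Fix a pole $e\in\Sp^n$ and an exponent $\alpha\in(0,1)$, and let $\Sp^{n-1}$ be the unit sphere of $e^\perp$. For $u$ near zero in $C^{2,\alpha}(\Sp^{n-1})$, the embedding
$$
X_u(\theta)=\cos\bigl(r+u(\theta)\bigr)\,e+\sin\bigl(r+u(\theta)\bigr)\,\theta
$$
parametrizes the boundary $\Sigma(u)$ of a domain $\Omega(u)$ containing $e$.

\subsection{Weighted area functionals}

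For a metric $g$ and a domain $\Omega\subset\Sp^n$, put
$$
\mathcal A_g(\Omega)=\mathrm{Area}_g(\partial\Omega)-h\,\mathrm{Vol}_g(\Omega).
$$
If $\partial\Omega$ has mean curvature $H$ and moves with outward normal speed $\phi$, then
\begin{equation}\label{eq:first}
\frac{d}{dt}\mathcal A_g(\Omega_t)=\int_{\partial\Omega}(H-h)\,\phi\,dA_g .
\end{equation}
The hypothesis $g\in\mathcal Z_h$ enters only through the next lemma.

\begin{lem}\label{lem:same}
Let $n\in\{2,3\}$, $h>0$ and $g\in\mathcal Z_h$. Then $\mathcal A_g$ takes the same value on all domains bounded by a smooth embedded hypersphere of constant mean curvature $h$.
\end{lem}

\begin{proof}
Each member $\Sigma_\sigma$ of the Zoll family bounds a domain $\Omega_\sigma$ into which its normal points. By~\eqref{eq:first}, the function $\sigma\mapsto\mathcal A_g(\Omega_\sigma)$ has zero differential, so it is constant. It remains to see that every hypersphere as in the statement belongs to the family.

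For $n=2$, the curve and the member tangent to it at one point solve the same second order ODE with the same initial data. For $n=3$, we apply \cite[Theorem~2.4]{GM}, which for CMC surfaces reads as follows. Suppose that an orientable Riemannian three-manifold carries a family of embedded oriented surfaces of constant mean curvature $h$, with exactly one member tangent to each oriented plane and with $C^3$ dependence on the plane. Then every smooth immersed oriented sphere of constant mean curvature $h$ is a member of the family.
\end{proof}

\subsection{The reduced functional}

Let $\mathcal H(w,u)(\theta)$ be the mean curvature of $\Sigma(u)$ at $X_u(\theta)$ in the metric $g_w$. It is a smooth function of $\theta$, the $2$-jet of $u$ at $\theta$, and the $1$-jet of $w$ at $X_u(\theta)$. By Taylor's formula, the composition $(f,u)\mapsto f\circ X_u$ is of class $C^2$ from $C^4\times C^{2,\alpha}$ to $C^1$. Applying this to $w$ and $\nabla w$, we see that
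$$
\mathcal H:H^s(\Sp^n)\times C^{2,\alpha}(\Sp^{n-1})\longrightarrow C^{0,\alpha}(\Sp^{n-1})
$$
is defined and of class $C^2$ near the origin. So is the real-valued function $(w,u)\mapsto\mathcal A_{g_w}(\Omega(u))$, as one sees by writing it in polar coordinates.

We have $\mathcal H(0,0)=h$, and $D_u\mathcal H(0,0)$ is the Jacobi operator
$$
J=-\frac{1}{\sin^2r}\bigl(\Delta_{\Sp^{n-1}}+n-1\bigr).
$$
Its kernel is the space $L$ of linear functions on $\Sp^{n-1}$, and its image is $C^{0,\alpha}\cap L^\perp$. Fix $\theta_0\in\Sp^{n-1}$. Exactly one linear function has a given value and differential at $\theta_0$, so
$$
E=\{u\in C^{2,\alpha}(\Sp^{n-1}):u(\theta_0)=0,\ du(\theta_0)=0\}
$$
is a closed complement of $L$. (Any closed complement would do for Theorem~A. This one is convenient for Theorem~B.)

\begin{lem}\label{lem:ift}
There are $\eps>0$, a ball $B$ about zero in $H^s(\Sp^n)$, and a $C^2$ map $\psi:B\to E$ with $\psi(0)=0$, such that $\psi(w)$ is the only $u\in E$ satisfying
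$$
\|u\|_{C^{2,\alpha}}<\eps\qquad\text{and}\qquad\mathcal H(w,u)-h\in L.
$$
\end{lem}

\begin{proof}
The map $J:E\to C^{0,\alpha}\cap L^\perp$ is an isomorphism. Apply the implicit function theorem to the orthogonal projection of $\mathcal H-h$ onto $L^\perp$.
\end{proof}

The \emph{reduced functional} is the $C^2$ function
$$
F:B\to\mathbb R,\qquad F(w)=\mathcal A_{g_w}\bigl(\Omega(\psi(w))\bigr).
$$
For smooth $w\in B$ and $Q\in\SO(n+1)$, set $\Omega_Q=Q\,\Omega(\psi(w\circ Q))$. Since $Q^*g_w=g_{w\circ Q}$, we have
$$
a_w(Q):=F(w\circ Q)=\mathcal A_{g_w}(\Omega_Q).
$$
The map $Q\mapsto w\circ Q$ is smooth into $H^s$, so $a_w$ is differentiable.

\begin{lem}\label{lem:critical}
If $w$ is small and $Q$ is a critical point of $a_w$, then $\partial\Omega_Q$ is a smooth embedded hypersphere of constant mean curvature $h$ in $g_w$.
\end{lem}

\begin{proof}
Replacing $w$ by $w\circ Q$, which has the same norms, we may assume that $Q$ is the identity. By Lemma~\ref{lem:ift},
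$$
\mathcal H(w,\psi(w))-h=c\,\langle\theta,v\rangle
$$
for some $c\in\mathbb R$ and some unit vector $v\perp e$. Let $Q_t$ be the rotations generated by $Y(x)=\langle x,e\rangle v-\langle x,v\rangle e$, and let $u_t=\psi(w\circ Q_t)$. At $t=0$ we have
$$
\|\dot u\|_{C^0}=\|D\psi(w)[Yw]\|_{C^0}\lesssim\|w\|_{s+1}.
$$
Hence the parametrizations $Q_t\circ X_{u_t}$ of $\partial\Omega_{Q_t}$ have initial velocity $Y+O(\|w\|_{s+1})$. On the round sphere $\Sigma(0)$, the outward normal is $-\sin r\,e+\cos r\,\theta$, and its inner product with $Y$ is $\langle\theta,v\rangle$. Therefore~\eqref{eq:first} gives
$$
0=\frac{d}{dt}\Big|_{t=0}a_w(Q_t)
=c\left(\sin^{n-1}r\int_{\Sp^{n-1}}\langle\theta,v\rangle^2\,d\theta+o(1)\right),
$$
where $o(1)\to0$ as $\|w\|_{s+1}\to0$, uniformly in $v$. Thus $c=0$. Smoothness follows from elliptic regularity.
\end{proof}

\section{The conformal rigidity for Zoll families}

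\subsection{Motivation and main arguments}\label{sec:main}

The ball $\Omega(0)$ is critical for $\mathcal A_\can$, so the map $\psi$ does not contribute to the differential of $F$ at zero. The area element of $g_w$ is $(1+w)^{(n-1)/n}dA$, and hence
\begin{equation}\label{eq:dF}
DF(0)[f]=\frac{n-1}{n}\,R_rf(e),
\end{equation}
where
$$
R_rf(\sigma)=\int_{\Sigma^r_\sigma}f\,dA-n\cot r\int_{\Omega^r_\sigma}f\,dV
$$
is the weighted Funk--Radon transform of~\cite{JM}. By the Funk--Hecke theorem, $R_r$ acts on spherical harmonics of degree $k$ as multiplication by a number $\mu_k(r)$. We need a linear lower bound and a quadratic upper bound for this transform.

\begin{prop}\label{prop:linear}
For almost every $r\in(0,\pi/2)$, every smooth $f$ with $f_0=f_1=0$ satisfies
$$
\|f\|_{-n-3}\lesssim\|R_rf\|_0 .
$$
For $r=\pi/2$, the same estimate holds for every smooth even $f$.
\end{prop}

\begin{prop}\label{prop:nonlinear}
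Let $w$ be small.
\begin{enumerate}
\item[(a)] If $n\in\{2,3\}$, $r<\pi/2$ and $g_w\in\mathcal Z_h$, then $\|R_rw-c\|_0\lesssim\|w\|_s^2$ for some $c=c(w)\in\mathbb R$.
\item[(b)] If $r=\pi/2$ and $g_w\in\mathcal Z'$, then $\|R_rw\|_0\lesssim\|w\|_s^2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~A]
The map $r\mapsto(n-1)\cot r$ is a diffeomorphism from $(0,\pi/2)$ onto $(0,\infty)$. So it suffices to treat a radius for which Proposition~\ref{prop:linear} holds.

We first move the center of mass to the origin, as in Hersch~\cite{Hersch}. For $b\in\mathbb R^{n+1}$, let $\varphi_b$ be the time-one flow of the conformal vector field $b-\langle b,x\rangle x$. The map
$$
(b,w)\longmapsto\int_{\Sp^n}\varphi_b(x)\,(1+w(x))\,dV\in\mathbb R^{n+1}
$$
is smooth on $\mathbb R^{n+1}\times L^2$ and vanishes at the origin, where its derivative in $b$ is $\frac n{n+1}\mathrm{Vol}(\Sp^n)\,\mathrm{Id}$. By the implicit function theorem, it vanishes at $(b(w),w)$ for a continuous function $b(w)$ with $b(0)=0$.

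Let $g=g_w\in\mathcal Z_h$ have the volume of $\can$, and put $\varphi=\varphi_{b(w)}$. The metric $\varphi_*g=g_{\tilde w}$ belongs to $\mathcal Z_h$, and $\tilde w\to0$ in $C^\infty$ as $w\to0$ in $C^\infty$. The conditions on its volume and its center of mass say exactly that $\tilde w_0=\tilde w_1=0$. In particular $R_r\tilde w$ has mean zero, so $\|R_r\tilde w\|_0\leq\|R_r\tilde w-c\|_0$ for every constant $c$. The two propositions and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:absorb}
\|\tilde w\|_{-n-3}\lesssim\|R_r\tilde w\|_0\lesssim\|\tilde w\|_s^2
\leq\|\tilde w\|_{-n-3}\,\|\tilde w\|_{2s+n+3}.
\end{equation}
Once the last factor is small enough, this forces $\tilde w=0$, that is, $g=\varphi^*\can$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Take $r=\pi/2$. The function $w=e^{n\rho}-1$ is small and even, and $g_w\in\mathcal Z'$. By the two propositions, \eqref{eq:absorb} holds with $w$ in place of $\tilde w$. Hence $w=0$.
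\end{proof}

\begin{rmk}
The exponent $n+3$ in~\eqref{eq:absorb} can be replaced by any other. The proof of Theorem~A therefore applies whenever $\inf_{k\geq2}k^N|\mu_k(r)|>0$ for some $N$. This includes all the radii used in~\cite{JM}, where $N=(n+3)/2$.
\end{rmk}

\subsection{The Funk--Radon transform}\label{sec:funk}

Let $C_k$ be the Gegenbauer polynomials of $\Sp^n$, defined by
\begin{equation}\label{eq:gen}
\sum_{k\geq0}C_k(x)\,t^k=(1-2xt+t^2)^{-\frac{n-1}2}.
\end{equation}
Then $C_k(1)=\binom{k+n-2}{k}$, and $\xi=C_k(\langle\cdot,e\rangle)$ is a spherical harmonic of degree $k$. With $\lambda_k=k(k+n-1)$, the equation $\Delta\xi+\lambda_k\xi=0$ reads
\begin{equation}\label{eq:ode}
(1-x^2)C_k''-nx\,C_k'+\lambda_kC_k=0.
\end{equation}
We compute the multipliers as in \cite[\S3.2]{JM}. Let $k\geq1$ and $x=\cos r$. The divergence theorem gives $\int_{\Omega^r_e}\xi\,dV=\lambda_k^{-1}\omega\sin^nr\,C_k'(x)$. By~\eqref{eq:ode},
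$$
\mu_k(r)\,C_k(1)=R_r\xi(e)
=\omega\sin^{n-1}r\left(C_k(x)-\frac{nx}{\lambda_k}C_k'(x)\right)
=-\frac{\omega\sin^{n+1}r}{\lambda_k}\,C_k''(x).
$$
Since $0<\lambda_kC_k(1)\lesssim k^n$, we obtain
\begin{equation}\label{eq:mu}
|\mu_k(r)|\gtrsim k^{-n}\,|C_k''(\cos r)|.
\end{equation}

\begin{lem}\label{lem:poly}
We have $|C_k''(0)|\geq1$ for even $k\geq2$. Moreover,
$$
\inf_{k\geq2}k^3\,|C_k''(x)|>0\qquad\text{for almost every }x\in(0,1).
$$
\end{lem}

\begin{proof}
Let $y=C_k''$. By~\eqref{eq:gen}, the numbers $y(0)$ and $y'(0)$ are the coefficients of $t^k$ in
$$
(n^2-1)\,t^2(1+t^2)^{-\frac{n+3}2}
\qquad\text{and}\qquad
(n^2-1)(n+3)\,t^3(1+t^2)^{-\frac{n+5}2}.
$$
For $\beta\geq1$, all Taylor coefficients of $(1+z)^{-\beta}$ have modulus at least one. Thus $|y(0)|\geq1$ for even $k\geq2$, and $|y'(0)|\geq1$ for odd $k\geq3$.

Let $k\geq3$. Differentiating~\eqref{eq:ode} twice gives
$$
(1-x^2)y''-(n+4)x\,y'+m_k\,y=0,\qquad m_k=(k-2)(k+n+1)\geq1.
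$$
Consider the classical Sonin function $S=m_k\,y^2+(1-x^2)(y')^2$; compare \cite[\S7.31]{Sze}. It satisfies $S'=2(n+3)\,x\,(y')^2$, so $S\geq S(0)\geq1$ on $[0,1]$. For large $k$, it follows that $|y'|\geq1/2$ on the set
$$
U_k=\{x\in(0,1):|y(x)|<k^{-3}\}.
$$
The polynomial $y$ takes each value at most $k$ times, and hence
$$
\tfrac12|U_k|\leq\int_{U_k}|y'|\,dx\leq k\cdot2k^{-3}.
$$
So $\sum_k|U_k|<\infty$, and by the Borel--Cantelli lemma almost every $x$ lies in only finitely many $U_k$. We conclude by discarding the countably many zeros of the nonzero polynomials $C_k''$, $k\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By~\eqref{eq:mu} and Lemma~\ref{lem:poly}, for almost every $r$ we have $|\mu_k(r)|\gtrsim(1+k)^{-n-3}$ for all $k\geq2$. For $r=\pi/2$ this bound holds for all even $k\geq2$, and also for $k=0$, because $\mu_0(\pi/2)=\omega$. Both assertions follow from Parseval's identity.
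\end{proof}

\subsection{The non-linear bound}\label{sec:nonlinear}

Apply Taylor's formula for the $C^2$ function $F$ at zero to the increment $w\circ Q$. By~\eqref{eq:dF} and the identities $R_r(w\circ Q)(e)=R_rw(Qe)$ and $\|w\circ Q\|_s=\|w\|_s$, every small $w$ satisfies
\begin{equation}\label{eq:taylor}
\left|a_w(Q)-F(0)-\frac{n-1}{n}R_rw(Qe)\right|\lesssim\|w\|_s^2
\qquad\text{for all }Q\in\SO(n+1).
\end{equation}
The point $Qe$ ranges over all of $\Sp^n$. To prove Proposition~\ref{prop:nonlinear}, it is therefore enough to show that $a_w$ is constant in case~(a), and that $a_w\equiv F(0)=\omega$ in case~(b).

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}(a)]
Let $Q_+$ and $Q_-$ be points of the compact group $\SO(n+1)$ where $a_w$ attains its maximum and its minimum. By Lemma~\ref{lem:critical}, both domains $\Omega_{Q_\pm}$ are bounded by smooth embedded hyperspheres of constant mean curvature $h$. Lemma~\ref{lem:same} gives
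\[
\max a_w=\mathcal A_{g_w}(\Omega_{Q_+})=\mathcal A_{g_w}(\Omega_{Q_-})=\min a_w.\qedhere
\]
\end{proof}

The proof of Theorem~A is now complete. For the minimal case we follow the compactness argument of \cite[\S2.3]{JM}, which rests on these standard forms of Allard's theorems \cite[\S\S6, 8]{All}.
\begin{itemize}
\item Closed hypersurfaces of the round sphere, with bounded areas and with mean curvatures tending uniformly to zero, subconverge to a stationary integral varifold whose mass is the limit of their areas.
\item If this limit is a smooth hypersurface with multiplicity one, the convergence is graphical and $C^{1,\alpha}$.
\item A stationary integral varifold is smooth near each point of density one.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}(b)]
Now $h=0$ and $\Sigma(0)=\Sp^{n-1}$ is an equator. Let $N_Q$ be the member of the minimal Zoll family that is tangent to $Q\Sigma(0)$ at $Q\theta_0$. We claim that, for small $w$ and all $Q$,
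$$
Q^{-1}N_Q=\Sigma(u)\quad\text{for some $u$ with }\|u\|_{C^{2,\alpha}}<\eps.
$$
Granting the claim, the tangency gives $u\in E$, and minimality gives $\mathcal H(w\circ Q,u)=0$. Then $u=\psi(w\circ Q)$ by Lemma~\ref{lem:ift}, and $a_w(Q)=\mathrm{Area}_{g_w}(N_Q)=\omega$, as required.

If the claim fails, then after rotating we find $w_j\to0$ in $C^\infty$ and $g_{w_j}$-minimal hyperspheres $N_j$ of $g_{w_j}$-area $\omega$, tangent to $\Sigma(0)$ at $\theta_0$, none of which is such a graph. In the round metric, their areas tend to $\omega$, and their mean curvatures tend uniformly to zero by the conformal transformation law. A subsequence thus converges to a stationary integral varifold of mass $\omega$. The cone over it in $\mathbb R^{n+1}$ is stationary and has density one at the vertex. It is therefore smooth there, and so it is a hyperplane with multiplicity one. Hence the $N_j$ converge graphically in $C^{1,\alpha}$ to an equator, which is $\Sigma(0)$ because of the tangency. Schauder estimates improve the convergence to $C^{2,\alpha}$, a contradiction.
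\end{proof}

\end{document}
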